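\documentclass[prl,twocolumn,amssymb,amsmath]{revtex4-1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{Confinement and string breaking at every coupling in a cold-atom simulator of compact QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the condensate lattice proposed by Zohar and Reznik as a simulator of 2+1-d compact QED confines static charges at every value of the gauge coupling $g$. The proof treats the two-body Hamiltonian itself, in which Gauss's law is imposed only by a finite energy penalty, and it is uniform in the lattice size. The static potential stays above a linear function until it nearly reaches the energy of a broken string. At weak coupling, upper and lower bounds show that the breaking length exceeds the strong coupling estimate by a factor $e^{\Theta(1/g^2)}$. At low positive temperatures, confinement also holds without the quantum rotor approximation, with a number of atoms per link that does not grow with the lattice.
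\end{abstract}

\maketitle

Pulling two quarks apart costs an energy proportional to their distance, until it becomes cheaper to create a new pair. Lattice gauge theory explains the linear growth at strong coupling \cite{Wilson,KS}. For compact QED in 2+1 dimensions, Polyakov argued that monopoles produce it at every coupling \cite{Polyakov}.

Polyakov's prediction was proved by G\"opfert and Mack for the Villain action \cite{GM}, and recently by Tomar for the Wilson action \cite{Tomar}. Both theorems concern Euclidean models in which nothing can screen the test charges. With dynamical matter of unit charge the string breaks and the area law fails \cite{FS}. Regions of area and perimeter law have been established for abelian Higgs models \cite{Forsstrom}. The linear stretch that precedes string breaking has been seen numerically \cite{CIS}, but we know of no proof of it at weak coupling.

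The same problem arises in quantum simulators that enforce Gauss's law energetically. In \cite{ZR}, the Kogut-Susskind Hamiltonian was derived from a lattice of Bose-Einstein condensates in second order perturbation theory, and a linear potential was found for short strings at strong coupling; in \cite{Kasamatsu}, the violations of Gauss's law in such systems were identified with Higgs matter; in \cite{Halimeh}, the growth of violations in time was bounded; in \cite{Recent}, further atomic and superconducting designs were proposed; and in \cite{Rydberg}, string breaking was observed in a Rydberg array. These works do not show that a large simulator with a fixed penalty confines at weak coupling, where the string tension can be far smaller than the terms neglected in the effective Hamiltonian.

In this letter, we prove that the system of \cite{ZR} does so. We first show that Gauss's law fails only on sparse random clusters. Next we bound the system by a coarse-grained model which is at low temperature whatever the coupling, and apply a Peierls argument. We then derive upper bounds, and finally remove the rotor approximation. A dominated random environment followed by a Peierls estimate also appears in \cite{Tomar}. Our comparison uses Ginibre's duplicate variables \cite{Ginibre,MMP}, in the form used for lattice Gaussians in \cite{RS}. The expansion of \cite{GM} is not needed.

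Consider an $L\times L$ torus, with $L\ge4$ even. Each link $l$ carries a bosonic mode $a_l$ with $N_0+E_l$ atoms, where $N_0$ is an integer. We orient the links from even to odd vertices, so that the sum of the deviations $E_l$ around a vertex is $\pm\dv E$. A \emph{corner} is a pair of perpendicular links $l,l'$ with a common vertex. With static charges $Q$, the Hamiltonian of \cite{ZR} is
\begin{align}
H^{b}_Q&=H_d-\frac{\Omega}{N_0}\sum_{\rm corners}\big(a_l^\dagger a_{l'}+{\rm h.c.}\big),\label{boson}\\
H_d&=\lambda|\dv E-Q|^2+\mu|E|^2,\nonumber
\end{align}
where $|\cdot|$ is the $\ell^2$ norm. Changing the sign of the vertical modes reverses $\Omega$, so we take $\Omega>0$. A hop adds to $E$ a unit flow $\pm c$ along the corner. This flow joins two diagonally opposite vertices, the \emph{ends} of the corner. The quantum rotor approximation, $N_0\to\infty$, gives
\begin{equation}
H_Q=H_d-2\Omega\sum_c\cos\theta(c),\label{rotor}
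\end{equation}
with $E_l=-i\partial/\partial\theta_l$ and $\theta(c)=\sum_lc_l\theta_l$. The simulated coupling is given by $g^4=\lambda\mu/2\Omega^2$.

Let $Z_Q={\rm Tr}\,e^{-\beta H_Q}$. For charges $\pm1$ at an even distance $R\le L/2$ along an axis, put $V_\beta(R)=-\beta^{-1}\ln(Z_Q/Z_0)$. Thus $V_\infty$ is a difference of ground state energies. Define $Z^b_Q$ and $V^b_\beta$ in the same way from (\ref{boson}). The finding of \cite{ZR} is $V_\infty\approx\mu R$ for $g\gg1$ and $R\ll\lambda/\mu$.

Our results are as follows. For each $0<\eta<1$ there are constants $c_0,C>0$, depending only on $\eta$, such that (i)--(iii) hold for every $L$ whenever
\begin{equation}
0<\Omega\le c_0\lambda,\qquad 0<\mu\le\lambda .\label{regime}
\end{equation}
This regime contains every value of $g$. Set $\ell=e^{C(1+g^{-2})}$ and
\begin{equation}
V_-(R)=\min\Big\{\frac{\mu}{\ell}(R-\ell),\ (2-\eta)\lambda\Big\}.
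\end{equation}

(i) For $\ell/\mu\le\beta\le\infty$,
\begin{equation}
V_\beta(R)\ge V_-(R).\label{lower}
\end{equation}

(ii) $V_\infty(R)\le\min\{\mu R,2\lambda\}$, and for $g\le c_0$ also
\begin{equation}
V_\infty(R)\le C\mu\big(e^{-1/(16g^2)}R+g^{-2}\big).\label{upper}
\end{equation}

(iii) For every finite $\beta\ge\ell/\mu$ there is an $N_*$, independent of $L$ and $R$, such that for $N_0\ge N_*$
\begin{equation}
V_-(R)-2/\beta\le V^b_\beta(R)\le2\lambda .\label{atoms}
\end{equation}

The traces include all total atom numbers. At $\beta=\infty$ the bounds also hold in the sector $\sum_lE_l=0$ used in \cite{ZR}. Indeed, the ground state of $H_0$ is a positive function of $\theta$ and so lies in that sector, as do our trial states.

Below, $C$ may change from line to line and depends only on $\eta$. Distances are taken in the maximum norm.

\emph{Violations of Gauss's law.} Put $b=1+g^{-2}$, $s=\lceil\lambda/\mu b\rceil$ and $\zeta_0=48/\eta$. Let $D\ge b$ be a large even perfect square. All the conditions imposed on it below can be met with $D\le e^{Cb}$, and we shall take $\ell\ge CD^2$.

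For finite $\beta\ge\ell/\mu$, divide the imaginary time circle into $M=\lfloor\beta\lambda/Ds\zeta_0\rfloor\ge1$ \emph{layers}, each layer into $D$ \emph{steps}, and each step into $s$ \emph{slots} of length $\tau$. Then $\zeta=\lambda\tau$ lies in $[\zeta_0,2\zeta_0]$. Since $\mu b=\mu+\Omega\sqrt{2\mu/\lambda}\le2\lambda$, the step length $t_0=s\tau$ satisfies
\begin{equation}
\frac1{\mu b}\le t_0\le\frac C{\mu b},\qquad s(\Omega\tau)^2\le Cb.\label{scales}
\end{equation}

A real function on a lattice is \emph{positive definite} (p.d.) if it is a nonnegative mixture of functions $\cos\chi(\cdot)$ with $\chi$ linear. Centered Gaussians are p.d., and so are products of p.d.\ functions. A summable p.d.\ function has a nonnegative sum, and its sums over the fibers of a homomorphism form a p.d.\ function.

Write $-2\Omega\cos\theta(c)=4\Omega-4\Omega\sum_kw(k)e^{ik\theta(c)}$, with $w(0)=1$, $w(\pm1)=1/4$ and $w=0$ otherwise. Let \emph{events} fall on each corner at Poisson rate $4\Omega$. A \emph{history} is a periodic integer field $E(t)$ which jumps by $k_ic_i$ at event $i$ and is otherwise constant. For an integer $m$, put $q=\dv E-mQ$. The Dyson series reads
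\begin{equation}
Z_{mQ}=\EE\sum_{E(\cdot)}\prod_iw(k_i)\,e^{-\int(\mu|E|^2+\lambda|q|^2)dt}.\label{dyson}
\end{equation}
The summand is p.d.\ in $(E,m)$. Whenever summability in $m$ is needed, we insert a Gaussian in $m$ and let its width diverge. Hence $Z_{mQ}$ is p.d.\ in $m$, and
\begin{equation}
Z_Q\le Z_0\label{dia}
\end{equation}
for any integer $Q$, on the torus or on any subgraph.

A \emph{cell} is a vertex during one slot. It is \emph{hit} if an event in that slot has an end at that vertex. On a cell that is not hit, $q$ is constant, and we split its weight as
\[
e^{-\zeta q^2}=(1-p_0)\delta_{q,0}+p_0\bar w(q),\qquad p_0=5e^{-\zeta}.
\]
To do so, \emph{mark} all cells independently with probability $p_0$. A cell that is not hit gets the weight $\bar w$ if marked, and $\delta_{q,0}$ otherwise. Thus Gauss's law can fail only on \emph{active} cells, those that are hit or marked. With $\omega$ denoting the events and marks, $Z_Q=\EE Z_Q(\omega)$. So $Z_Q/Z_0$ is the mean of $Z_Q(\omega)/Z_0(\omega)$ in the law of $\omega$ reweighted by $Z_0(\omega)$.

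The functions $\delta$, $w$, $\bar w$ and $e^{-\zeta q^2}$ all have Fourier transforms between $1/2$ and $3/2$. For any two of them, $3f-f'$ is therefore p.d., and replacing one factor $f$ by $f'$ multiplies $Z_0(\omega)$ by at most 3. Adding a mark takes at most one replacement. Adding an event takes at most three: its two cells get Gaussian weights, and then $\delta_{k,0}$ becomes $w(k)$.

Consider the marks and the numbers of events per corner and slot in the reweighted law. Given all the others, a mark has probability at most $3p_0$, and an event number is dominated by a Poisson variable of mean $u_0=108\,\Omega\tau$. Revealing them one at a time, we couple them to a larger configuration $\omega^+$ of \emph{independent} variables with these laws. From now on, activity and expectations refer to $\omega^+$.

Choose $c_0$ so that $8\sqrt{u_0}\le e^{-\zeta}$. A vertex is an end of eight corners, and an event hits two cells. So $j$ given cells are all active with probability at most $(3p_0+8\sqrt{u_0})^j\le\rho^j$, where $\rho=16e^{-\zeta}$. If $\nu$ is the number of events hitting them, singling out two Poisson events gives
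\begin{equation}
\EE\big[\nu(\nu-1);\ \text{all active}\big]\le(8ju_0)^2\rho^{j-4}.\label{pairs}
\end{equation}

A \emph{cluster} $\cC$ is a connected component of active cells, each cell having 26 neighbors. The restriction $q^{\cC}$ of $q$ to it changes only at its own events. If $\cC$ misses some slot and has fewer than two events, its jumps and $q^\cC$ vanish, and we discard it. A remaining cluster is \emph{small} if it has fewer than $D$ cells, and \emph{large} otherwise.

Say that a connected set of cells \emph{occurs} if it is active and either meets every slot or is hit by at least two events. Disjoint, nonadjacent sets occur independently. At most $(26e)^j$ connected sets of size $j$ contain a given cell $o$, and a set meeting every slot has $j\ge s$. Therefore (\ref{scales}) and (\ref{pairs}) give
\begin{equation}
\sum_{\cC\ni o,\ |\cC|=j}{\rm Prob}(\cC\text{ occurs})\le\frac{Cb}{s}\,e^{-(\zeta-9)j}.\label{clusters}
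\end{equation}
For $j<D$, (\ref{pairs}) gives the same bound with the number of events $\nu_\cC$ inserted as a weight.

\emph{Height variables.} The slots of a small cluster form a proper arc of the time circle. Postpone all its jumps to the end of that arc, and call the resulting right-continuous field $\widetilde E$. Then
\begin{equation}
\dv\widetilde E=mQ+\sum_{\cC\ \rm large}q^\cC .\label{gauss}
\end{equation}
The combined jump $\sum_{i\in\cC}k_ic_i$ of a small cluster has no divergence. It is thus the boundary $\partial S_\cC$ of a unique integer function on the plaquettes of the cluster's bounding rectangle. This function is a winding number, so its values are bounded by $k_\cC=\sum_{i\in\cC}|k_i|$.

Assume $L\ge80D$. In each layer, draw on the dual lattice a rectangular grid with spacings between $D$ and $2D$. We speak of its \emph{nodes}, \emph{edges} and \emph{faces}. An edge $e$ is \emph{obstructed} if a static charge, or a cell of a large cluster in that layer, lies within distance $3D$ of it.

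A \emph{site} $z$ is a plaquette $p$ during one step. Let $\cU_e$ be the box of sites of the layer within distance $2D$ of $e$. For a node $v$, let $\cU_v$ be the cube of $D^3$ sites of the layer with $v$ at its lower left corner. If $e$ is unobstructed, (\ref{gauss}) gives $\widetilde E=\partial h$ in $\cU_e$, where the integer height $h$ jumps only by the functions $S_\cC$. It is unique up to one additive integer. Let $h_z$ be its value at the start of the step.

For a small cluster, write $\cC\sim z$ if it has a cell in the step of $z$ within distance $|\cC|+2$ of $p$. During that step, $\sum_{\cC\sim z}k_\cC$ bounds both the change of $h_p$ and $|E_l-\widetilde E_l|$ for $l\in\partial p$. Hence neighboring sites satisfy $|h_z-h_{z'}|\le\xi_z+\xi_{z'}$, where
\[
\xi_z=\frac1{t_0}\int_{\rm step}\sum_{l\in\partial p}|E_l|\,dt+2\sum_{\cC\sim z}k_\cC .
\]
The Cauchy-Schwarz inequality gives $\xi_z^2\le r_zA_z$, with
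\begin{align*}
r_z&=\frac4{\mu t_0}+4\sum_{\cC\sim z}\nu_\cC|\cC|^3,\\
A_z&=\mu\int_{\rm step}\sum_{l\in\partial p}E_l^2\,dt+\sum_{\cC\sim z}|\cC|^{-3}\sum_{i\in\cC}k_i^2 .
\end{align*}
A cluster of size $j$ with $\cC\sim z$ contains one of $Cj^2s$ given cells. So (\ref{scales}) and (\ref{clusters}) give $\EE r_z\le Cb$. Each cluster is related to at most $C|\cC|^3$ sites, and so
\begin{equation}
\sum_zA_z\le CA,\qquad A=\mu\!\int\!|E|^2dt+\ln2\sum_ik_i^2 .\label{action}
\end{equation}

\emph{Effective action.} Write $\langle z\rangle=1+|z|$. In a box $\cU$ with sides between $D$ and $7D$, the deviation of $h$ from its mean obeys
\begin{equation}
|h_z-\bar h_{\cU}|\le C\sum_{z'\in\cU}\frac{\xi_{z'}}{\langle z-z'\rangle^2}.\label{potential}
\end{equation}
This is the standard potential estimate \cite{GT}. To obtain it, join $z$ to each site by a nearly straight path and average. A fraction $O(\langle z-z'\rangle^{-2})$ of these paths visits $z'$.

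Let $\phi_v$ be the mean of $h$ on $\cU_v$. For $e=(v,v')$, put $u_e=\phi_{v'}-\phi_v$. Averaging (\ref{potential}) for $\cU_e$ over the two cubes gives $|u_e|\le CD^{-2}\sum_{\cU_e}\xi_z$, and hence
\begin{equation}
Du_e^2\le C\Big(D^{-3}\sum_{\cU_e}r_z\Big)\sum_{\cU_e}A_z .\label{edge}
\end{equation}

In the first step of $\cU_v$, choose a square array of $D$ \emph{probes} $z_\alpha$ with spacing $\sqrt D$. Put $y_{v\alpha}=h_{z_\alpha}-\phi_v$ and
\[
\Gamma^v_{\alpha\alpha'}=\sum_{z\in\cU_v}\frac{r_z}{\langle z-z_\alpha\rangle^2\langle z-z_{\alpha'}\rangle^2}.
\]
The norm of a symmetric nonnegative matrix is at most its largest row sum. Thus, for any set $I$ of probes, (\ref{potential}) gives
\begin{equation}
\sum_{\alpha\in I}y_{v\alpha}^2\le C\Big(\max_{\alpha\in I}\sum_{\alpha'}\Gamma^v_{\alpha\alpha'}\Big)\sum_{\cU_v}A_z .\label{node}
\end{equation}
In three dimensions, the convolution of $\langle z\rangle^{-2}$ with itself is at most $C\langle z\rangle^{-1}$. Hence
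\[
\EE\sum_{\alpha'}\Gamma^v_{\alpha\alpha'}\le Cb\sum_{\alpha'}\langle z_\alpha-z_{\alpha'}\rangle^{-1}\le Cb .
\]
This is the central point: the bound does not depend on $D$. Arbitrarily many integers can therefore be tied to $\phi_v$, each with a fixed stiffness.

Call $e$ \emph{weak} if $D^{-3}\sum_{\cU_e}r_z$, or $D^{-1}\sum_{\alpha\alpha'}\Gamma^v_{\alpha\alpha'}$ at either of its nodes, exceeds $\Lambda b$. This has probability at most $C/\Lambda$. Weakness involves only small clusters, so it depends only on $\omega^+$ within distance $5D$ of $e$, in the same or adjacent layers. Every set of edges thus contains a fixed fraction whose weakness events are independent. Put $\epsilon=1/64$. We can fix $\Lambda$, depending only on $\eta$, so that
\begin{equation}
{\rm Prob}(j\text{ given edges are weak})\le\epsilon^{4j/\eta}.\label{weak}
\end{equation}

An edge is \emph{regular} if it is neither weak nor obstructed. At each node of a regular edge, keep $D/2$ probes whose row sums are at most $2\Lambda b$. The boxes have bounded overlap, so (\ref{action}), (\ref{edge}) and (\ref{node}) yield
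\begin{equation}
A'\equiv J\Big(\sum_{v,\alpha}y_{v\alpha}^2+D\sum_eu_e^2\Big)\le\frac A2,\label{effective}
\end{equation}
with $J=1/(Cb)\le1$. The sums run over the kept probes and the regular edges.

We next show that replacing the true weight by $e^{-A'}$ can only weaken confinement. Fix $\omega$ and $\omega^+$. The pairs $X=(E(\cdot),m)$ with $q=0$ on the inactive cells form a lattice. Their weight is $e^{-A}\Phi$ with $\Phi$ p.d., because $2^{k^2}w(k)$ has Fourier transform $1+\cos\theta$. The map $\pi:X\mapsto(y,u,m)$ is a homomorphism, with coordinates in $D^{-3}\mathbb Z$. Let $\cM$ be the lattice obtained from its image by adding arbitrary integers to the $y_{v\alpha}$, and let $\cM_m$ be its part with given $m$. Then
\begin{gather*}
Z_{mQ}(\omega)=\sum_{Y\in\cM_m}e^{-A'(Y)}\Phi'(Y),\\
\Phi'(Y)=\sum_{\pi X=Y}e^{-A(X)+A'(\pi X)}\Phi(X).
\end{gather*}
By (\ref{effective}), $\Phi'$ is p.d.

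The map $(Y,Y')\mapsto(Y+Y',Y-Y')$ is a bijection from $\cM_1\times\cM_0$ to the pairs in $\cM_1$ that lie in one coset $\mathcal N$ of $2\cM_0$. Therefore, for linear $\chi$,
\begin{multline*}
\sum_{Y,Y'}e^{-A'(Y)-A'(Y')}\big[\cos\chi(Y')-\cos\chi(Y)\big]\\
=2\sum_{\mathcal N}\Big(\sum_{Y\in\mathcal N}e^{-A'(Y)/2}\sin\frac{\chi(Y)}2\Big)^2\ge0 .
\end{multline*}
Taking the mixture that represents $\Phi'$, we obtain
\begin{equation}
\frac{Z_Q(\omega)}{Z_0(\omega)}\le\frac{Z'_1}{Z'_0},\qquad Z'_m=\sum_{Y\in\cM_m}e^{-A'(Y)}.\label{compare}
\end{equation}

Call an edge \emph{quiet} if it is regular, $|u_e|<1/2$, and $\phi_v$ is less than $1/4$ from an integer at both its nodes. We claim that regular edges are rarely unquiet. By Poisson summation, $\sum_{\cM_1}e^{-A'(Y+Y_0)}\le Z'_0$ for every real vector $Y_0$. It is thus enough to bound each failure by a small multiple of shifted weights. For an edge,
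\[
\mathbf 1_{|u|\ge1/2}\,e^{-JDu^2}\le e^{-JD/4}\sum_\pm e^{-JD(u\pm1/2)^2}.
\]
At a node, summing over the added integers gives $\vartheta(\phi_v)^{D/2}$, where $\vartheta(\phi)=\sum_{j\in\mathbb Z}e^{-J(j-\phi)^2}$. Jacobi's product formula shows that $\vartheta$ decreases on $[0,1/2]$ and that $\vartheta(1/8)/\vartheta(1/4)\ge1+e^{-\pi^2/J}$. So if $\phi$ is at least $1/4$ from the integers,
\[
\vartheta(\phi)^{D/2}\le\frac{4}{(1+e^{-\pi^2/J})^{D/2}}\int_0^1\vartheta(\phi+x)^{D/2}dx .
\]
Both prefactors are as small as we wish when $D\ge Ce^{\pi^2/J}$. Each regular edge can fail in three ways, and $j$ unquiet edges require at least $j/4$ distinct failures. For such $D$, the terms of $Z'_1$ in which $j$ given regular edges are unquiet therefore sum to at most $\epsilon^jZ'_0$.

\emph{Confinement of static charges.} We prove more than (i). For $n$ charges $\pm1$ at mutual distances at least $R$, where $R\le L/2$,
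\begin{equation}
Z_Q/Z_0\le e^{-n\beta V_-(R)/2}.\label{many}
\end{equation}
For $R\le\ell$ this follows from (\ref{dia}), so assume $R>\ell\ge40D$.

Take a history with $m=1$. For each charge and each layer, grow a tree of faces from the face containing the charge, crossing only edges that are not quiet. Stop after $j_0=\lfloor R/5D\rfloor$ crossings. If the tree cannot reach that size, call it \emph{closed}. The $nM$ trees are disjoint and form a forest $\cT$. Let $|\cT|$ be its number of crossings and $n_c$ its number of closed trees.

The faces of a closed tree are surrounded by quiet edges. On a quiet edge the nearest integers $[\phi_v]$ and $[\phi_{v'}]$ coincide. At the start of the layer, the flux of $\widetilde E$ through the edge is therefore
\[
h_{v'}-h_v=(h_{v'}-[\phi_{v'}])-(h_v-[\phi_v]).
\]
Each bracket depends only on its node, so the total outgoing flux vanishes. The tree contains exactly one static charge, and by (\ref{gauss}) large clusters must cancel it. No large cluster approaches the boundary during the layer, so the cancellation lasts through all $Ds$ slots.

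Let $S$ be the total size of the large clusters that come within $4D$ of a face of $\cT$ in that face's layer. We have shown that $S\ge Ds\,n_c$. A connected set of $j\ge D$ cells can be covered by $Cj/D$ cubes of side $D$. So at most $C(nM+S/D)$ of the crossed edges are obstructed. Let $n_w$ of them be weak. Every element of $\cM_1$ has the same quiet edges as some history, and hence has such a forest. For any $\kappa>0$ and large $D$, it follows that
\begin{equation}
\frac{Z'_1}{Z'_0}\le C^{nM}\sum_\cT\epsilon^{|\cT|}e^{-\kappa Dsn_c}\,\epsilon^{-n_w}e^{(\kappa+1)S}.\label{peierls}
\end{equation}

We now average over $\omega^+$ at fixed $\cT$. By (\ref{weak}), $\EE\,\epsilon^{-4n_w/\eta}\le2^{|\cT|}$. The forest has $|\cT|+nM$ faces, each with at most $CD^3s$ cells nearby. Summing over families of nonadjacent large sets, and using their independence and (\ref{clusters}),
\[
\EE\,e^{(\zeta-10)S}\le e^{C(|\cT|+nM)D^3be^{-D}}\le2^{|\cT|+nM}.
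\]
Choose $\kappa+1=(1-\eta/4)(\zeta-10)$. By H\"older's inequality, the product of the last two factors in (\ref{peierls}) has mean at most $2^{|\cT|+nM}$. There are at most $16^j$ trees with a given root and $j$ crossings, and $32\epsilon=1/2$. With (\ref{compare}), this gives
\[
Z_Q/Z_0\le\big[C\,(2^{-j_0}+e^{-\kappa Ds})\big]^{nM}.
\]
Since $\beta=MDt_0$, the free energy per charge is, for large $D$, at least
\[
\min\Big\{\frac{(R-CD)\ln2}{5D^2t_0},\ \frac{\kappa-1}{\tau}\Big\}.
\]
By (\ref{scales}), the first entry is at least $\mu(R-\ell)/2\ell$ when $\ell\ge CD^2$. The second is at least $(1-\eta/2)\lambda$, because $\zeta\ge48/\eta$. This proves (\ref{many}). Taking $n=2$, and then also $\beta\to\infty$, proves (i).

\emph{Length of the flux tube.} Let $\psi>0$ be the ground state of $H_0$, with energy $\mathcal E_0$, and let $\langle\cdot\rangle$ denote averages in $\psi^2$. Using $\psi$ as a trial state for $H_Q$ gives $V_\infty\le2\lambda$. If the phase $e^{i\Xi(\theta)}$ carries the gauge charges $Q$, the trial state $e^{i\Xi}\psi$ gives
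\begin{equation}
V_\infty(R)\le\mu\langle|\nabla\Xi|^2\rangle.\label{trial}
\end{equation}
For $\Xi=\theta(\gamma)$, with $\gamma$ the straight unit flow between the charges, this is $\mu R$.

To improve on it, we show that the magnetic field $B_p=\theta(\partial p)$ is rarely large. Put $K=\Omega^2/\lambda=\mu/2g^4$ and $\cB=\sum_p(1-\cos B_p)$. Let $\nabla_G=i\dv E$ be the gradient along gauge transformations, and $H'=H_0-\mu|E|^2$.

The function $U_1=(\Omega/\lambda)\sum_c\cos\theta(c)$ satisfies $-\lambda\nabla_G^2U_1=2\Omega\sum_c\cos\theta(c)$. The gauge invariant part of $\lambda|\nabla_GU_1|^2$ is $K(8L^2-4\cB)$. The rest is a sum of local cosines with nonzero eigenvalues of $\nabla_G^2$. It can thus be written as $-\lambda\nabla_G^2U_2$, where $U_2$ has local terms of size $O(K/\lambda)$. For $U=U_1+U_2$ and small $c_0$, we have $|U|\le L^2$, and the function $\mathcal E=e^{-U}(H'e^U)$ satisfies
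\[
|\mathcal E-K(4\cB-8L^2)|\le C\frac{\Omega}{\lambda}KL^2\le\frac{KL^2}4 .
\]
Integration by parts gives
\[
(e^Uf,H'e^Uf)=\int e^{2U}\big(\lambda|\nabla_Gf|^2+\mathcal E|f|^2\big)\,d\theta .
\]
In particular, $H_0\ge H'\ge\mathcal E$.

In the trial state $e^{U-100\cB}$, the mean of $\cB$ is at most $L^2/4$. Indeed, by Jensen's inequality it is at most $(4L^2-\ln\int e^{-200\cB}d\theta)/200$, with $d\theta$ normalized, and the region $|\theta_l|\le1/10$ alone contributes $e^{-23L^2}$ or more to the integral. The electric energy of this state is at most $C\mu L^2$, which is below $KL^2/2$ for small $g$. Hence $\mathcal E_0\le-25KL^2/4$, and
\[
H_0-\mathcal E_0\ge K(4\cB-2L^2).
\]

Following Agmon \cite{Agmon}, we test this inequality on $e^{t\cB}\psi$. Since $\cB$ is gauge invariant and $|\nabla\cB|^2\le8L^2$,
\[
K\langle(4\cB-2L^2)e^{2t\cB}\rangle\le8\mu t^2L^2\langle e^{2t\cB}\rangle .
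\]
Thus $\partial_t\ln\langle e^{2t\cB}\rangle\le3L^2/2$ for $0\le t\le1/(4g^2)$. Integrating and using Markov's inequality, ${\rm Prob}(\cB\ge L^2)\le e^{-L^2/(8g^2)}$.

The measure $\psi^2d\theta$ is reflection positive across lattice lines. To see this, obtain $\psi$ as the normalized limit of $e^{-tH_0}1$. In the Feynman-Kac formula, each angle is driven by independent Brownian motions on its link and on its two vertices. Every corner lies within one plaquette. So, given all the variables on the reflection lines, the two halves are independent mirror copies. The chessboard estimate \cite{FILS} bounds the probability of a reflection symmetric plaquette event by the $L^2$-th root of the probability that it holds on all plaquettes. Therefore
\begin{equation}
{\rm Prob}(\cos B_p\le0)\le e^{-1/(8g^2)}.\label{tail}
\end{equation}

We can now spread the flux over a width $W$. Let $f$ be a fixed smooth $2\pi$-periodic function with $f(B)=B$ for $|B|\le\pi/2$. Label the plaquettes on the left of $\gamma$ by their position $0\le i<R$ along it and their row $j\ge0$. Put $W_i=\min\{i+1,R-i,W\}$ and $h_{ij}=\max\{0,1-j/W_i\}$, with $h=0$ elsewhere. Then $|h|^2\le RW$ and
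\[
|\gamma-\partial h|^2\le2+\sum_i\frac2{W_i}\le C\Big(1+\ln W+\frac RW\Big).
\]
For $\Xi=\theta(\gamma)-\sum_ph_pf(B_p)$ we have $\nabla\Xi=\gamma-\partial h+\partial[h(1-f'(B))]$. So (\ref{trial}) and (\ref{tail}) give
\[
V_\infty\le C\mu\big(1+\ln W+R/W+RWe^{-1/(8g^2)}\big).
\]
Taking $W=\lceil e^{1/(16g^2)}\rceil$ proves (ii).

Let $R_*$ be the first separation at which $V_\infty$ reaches $\lambda$, about half its plateau. In the regime (\ref{regime}), $\lambda/\mu\ge1/(2c_0^2g^4)$, so for small $g$ the last term in (\ref{upper}) is less than $\lambda/2$. On every sufficiently large torus, (i) and (ii) then give
\begin{equation}
\frac{\lambda}{C\mu}\,e^{1/(16g^2)}\le R_*\le\frac\lambda\mu\,e^{C/g^2}.
\end{equation}
At weak coupling the string thus survives exponentially far beyond the length $\lambda/\mu$.

\emph{Beyond the quantum rotor approximation.} The bosonic hopping amplitudes spoil positive definiteness, so the argument above does not apply to (\ref{boson}). Instead, we place a positive density of pairs on the torus and compare free energies. Here $C'$ may depend on $\eta,\lambda,\mu,\Omega,\beta$, and $o(1)$ refers to $N_0\to\infty$. Both are uniform in $L$ and in the positions of the charges.

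First we show that, whenever all $|Q_x|\le1$,
\begin{equation}
Z^b_Q\le e^{o(1)L^2}Z_Q,\qquad Z^b_0\ge e^{-o(1)L^2}Z_0 .\label{pressure}
\end{equation}
The amplitude $\sqrt{(N_0+E_l+1)(N_0+E_{l'})}/N_0$ differs from 1 by at most $(1+|E_l|+|E_{l'}|)/N_0$. So, as forms on the bosonic subspace $E_l\ge-N_0$,
\[
\pm(H^b_Q-H_Q)\le\frac{C\Omega}{N_0}\sum_l(1+E_l^2).
\]
By the min-max principle, $Z^b_Q$ is at most $e^{o(1)L^2}$ times the rotor trace with $\mu$ lowered by $C\Omega/N_0$. The function $L^{-2}\ln Z_Q$ is convex in $\mu$ and uniformly bounded near $\mu$, and hence uniformly Lipschitz there. This proves the first inequality.

On a fixed graph, restriction to finitely many number states gives $\liminf Z_0^b\ge Z_0$. For large $L$, partition the vertices into rectangles with sides between $L_0$ and $2L_0$. Setting $E=0$ on the links between rectangles gives $Z^b_0\ge\prod Z^b_{\rm rect}$. In the rotor model, deleting the hops that involve these links changes $\ln Z_0$ by at most $C'L^2/L_0$. Their fields are then conserved and act as static charges. By (\ref{dia}), summing over them costs at most a factor $\sum_je^{-\beta\mu j^2}$ per link. Hence $Z_0\le e^{C'L^2/L_0}\prod Z_{\rm rect}$. Choosing first $L_0$ and then $N_0$ large proves the second inequality.

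Next we need $\langle E_l^2\rangle\le C'$ in the Gibbs state of $H=H^b_Q$, for large $N_0$. All moments are finite, since each atom number sector is finite dimensional and its energies grow quadratically with the number. Applying $x\ge1-e^{-x}$ in an eigenbasis gives the energy-entropy inequality \cite{FV}
\[
\beta\langle O^\dagger[H,O]\rangle\ge\langle O^\dagger O-OO^\dagger\rangle .
\]
Use it for the two operators $O=\sum_{j\ge1}\sqrt j\,|{\pm(j-1)}\rangle\langle\pm j|$ on link $l$, restricted to allowed states. Each right side is at least $-1$. On the left, $H_d$ contributes in total $-E_l\partial_lH_d+(\mu+2\lambda)|E_l|$, where $\partial_l=\partial/\partial E_l$. Bounding the hopping terms by their matrix elements,
\[
\langle E_l\partial_lH_d\rangle\le C'\langle1+|E_l|\rangle+\frac{C\Omega}{N_0}\sum_{l'}\langle E_{l'}^2\rangle ,
\]
where $l'$ runs over $l$ and its neighbors. Multiply by $\varrho_l^2$, with $\varrho_l=e^{-\delta\,{\rm dist}(l,l_0)}$, and sum over $l$. We have $\dv(\varrho^2E)\cdot\dv E\ge-C\delta^2|\varrho E|^2$. Taking $\delta^2$ to be a small multiple of $\mu/\lambda$, and $N_0$ large, we get $\langle|\varrho E|^2\rangle\le C'\sum_l\varrho_l^2\langle1+|E_l|\rangle$. The Cauchy-Schwarz inequality now gives $\langle E_{l_0}^2\rangle\le C'$.

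Finally, the Dyson series of $Z^b_0$ in the number basis has nonnegative terms. It defines an expectation $\EE^b$ on paths, invariant under translations that preserve the sublattices. Put
\[
F_Q=\exp\int_0^\beta\lambda\big(2Q\cdot\dv E-|Q|^2\big)dt .
\]
Then $\EE^bF_Q=Z^b_Q/Z^b_0$, and $F_Q$ is multiplicative over disjoint sets of charges. Write $F$ for our pair. Its charges lie on one sublattice, so Jensen's inequality gives $\EE^bF\ge e^{-2\beta\lambda}$. This is the upper bound in (\ref{atoms}).

Let $R'=\min\{R,\ell(1+2\lambda/\mu)\}$, so that $V_-(R')=V_-(R)$. Greedily choose $n\ge L^2/C'$ translates of the pair on its sublattice, with all charges at least $R'$ apart. For $t>0$, expand the product below and apply (\ref{pressure}) and (\ref{many}) to each term:
\begin{align*}
n\,\EE^b\ln(1+tF)&\le\ln\EE^b\prod_{i=1}^n(1+tF_i)\\
&\le n\,te^{-\beta V_-(R)}+o(1)L^2 .
\end{align*}
The path law reweighted by $F$ is that of $H^b_Q$. By the moment bound, $|\ln F|$ has mean at most $C'$ in this law. So for $t=e^{-2C'}$, the paths with $tF\le1$ carry at least half of $\EE^bF$. On them, $\ln(1+tF)\ge tF/2$. Therefore
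\[
\EE^bF\le4e^{-\beta V_-(R)}+o(1).
\]
Since $V_-\le2\lambda$, the right side is at most $5e^{-\beta V_-(R)}$ for $N_0\ge N_*$. As $\ln5<2$, this proves (iii).

\emph{Extensions and limitations.} The constants are not optimized, and the proof does not supply experimental parameter values. We determine the order $1/g^2$ of the exponent in the breaking length, but not its coefficient. The bounds concern the energy of the flux tube and not its density profile. For finite $N_0$, uniformity in the volume is proved at positive temperature, and $N_*$ may depend on the temperature. Removing this dependence would extend (iii) to the ground state.

To conclude, the two-body condensate Hamiltonian confines at every simulated coupling, with a finite penalty and finitely many atoms per link, until the string stores almost enough energy to break.

\end{document}
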